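# Critical behavior of the two-dimensional $N$-component model with cubic anisotropy: exact renormalization-group flow near $N=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional $N$-component Landau-Ginzburg model with cubic anisotropy. We compute the flow that replaces the $N=2$ line of fixed points, to first order in $N-2$ and exactly in the couplings. For positive anisotropy the $\beta$-function follows from Love's integral equation. For negative anisotropy it is a pure power of the dimension of the energy. Its only zero is the decoupled Ising point, so there is no cubic fixed point for $N$ slightly above 2. Positive anisotropy leads to Ising exponents through a crossover that we determine. Negative anisotropy leads to a first-order transition, with $\ln\xi\simeq\pi^2/(N-2)$ for weak anisotropy. We also obtain, for every $N$, the exact leading term of the fixed-dimension $\beta$-function at the Ising point, and we disprove a conjectured relation between $\nu$ and the renormalized couplings at $N=2$.

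## I. Introduction

A two-dimensional magnet with continuous symmetry cannot order at finite temperature, so even a weak crystal field controls its critical behavior. For a cubic crystal field the effective Hamiltonian is [1]

$$
{\cal H}=\int d^2x\Big\{\frac12\sum_{i=1}^N\big[(\partial_\mu\phi_i)^2+r\phi_i^2\big]+\frac1{4!}\sum_{i,j=1}^N(u_0+v_0\delta_{ij})\phi_i^2\phi_j^2\Big\}. \tag{1}
$$

The easy directions are the diagonals of a hypercube for $v_0>0$ and its axes for $v_0<0$. The same Hamiltonian governs several ordering transitions in adsorbed layers.

For $N=2$ the model has a line of fixed points. For $N>2$ the main question is whether it has a cubic fixed point distinct from the one of $N$ decoupled Ising models. Calabrese and Celi [2] found such a point at four loops, with $\eta=0.17(8)$ and $\nu=1.3(3)$ for $N=3$. At five loops [3] it moves towards the Ising point, which suggests that it is an artifact. A resummation cannot settle the matter, and the available exact arguments apply only near the Ising point or at $N=\infty$.

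Here we expand in $\delta=N-2$ and make no expansion in the couplings. We label the $N=2$ line by the dimension of the energy, $X=2-1/\nu$, and denote by $l$ the logarithm of the length scale. For small $\delta$ the line becomes a slow renormalization-group (RG) trajectory,

$$
\frac{dX}{dl}=-\delta\,b(X)+O(\delta^2). \tag{2}
$$

A cubic fixed point can emerge from the interior of the line only at a zero of $b$. We compute $b$ exactly for both signs of $v_0$, in Eqs. (15) and (19), and show that there is no such zero.

Section II collects the known results that we need. Section III states our hypotheses, derives $b$, and tests it against independent exact results. Section IV draws the consequences and compares them with the fixed-dimension expansion. Section V contains a summary and the limits of the method.

## II. Overview of known results

### A. The line of fixed points for $N=2$

The line is the Ashkin-Teller one, with $\eta=1/4$ and central charge $c=1$ [4]. Its *positive branch* ($v_0>0$) runs from the $O(2)$ point, $X=2$, to the decoupled Ising point, $X=1$. Its *negative branch* ($v_0<0$) also starts at the $O(2)$ point, and we follow it down to the four-state Potts point, $X=1/2$. The two branches are related by a rotation of the field at $N=2$, but they have different continuations in $N$.

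At the $O(2)$ point three couplings are marginal [4]. To second order they obey

$$
\frac{dJ_1}{dl}=J_2J_3\quad\text{and cyclic permutations}. \tag{3}
$$

Here $J_1+J_2$ is the vortex fugacity and $J_1-J_2$ is the anisotropy. The three axes are lines of fixed points. Our branches are the positive $J_1$ and $J_2$ axes, on which $J=2-X$.

Equation (3) also holds at the Potts point, with $J_2=J_3$. There the line is the $J_1$ axis, with $J_1=2-4X$, and the Potts model is $J_1=J_2$.

### B. The case $N\neq2$

Near the Ising point the model is a theory of $N$ Majorana fermions of mass $M$. Let $E_a$ be the operator conjugate to the mass of the $a$-th fermion, so that $\langle E_a(r)E_a(0)\rangle=(2\pi r)^{-2}$ at criticality. The only marginal interaction is $2\pi g\sum_{a<b}E_aE_b$, with $g>0$ for $u_0>0$. This is the $O(N)$ Gross-Neveu model, and [5]

$$
\frac{dg}{dl}=-(N-2)g^2+O(g^3),\qquad X=1+(N-1)g+O(g^2). \tag{4}
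$$

The Ising point is therefore locally stable for $N>2$, with logarithmic corrections. The limit $N=\infty$ is solvable [6].

For $v_0<0$ the model is equivalent to the discrete face-cubic model, which contains the $2N$-state Potts model as a special case. Approximate real-space RG calculations predict a first-order transition for $N>2$ and $O(N)$ behavior for $N<2$ [7]. Transfer-matrix results confirm the latter [8].

Expansions in the number of components around a marginal value were introduced for the isotropic $O(N)$ model and for the Potts model in Refs. [9]. They describe only the neighborhood of a single point.

### C. Exact results used below

**(a) Exponents** [10]. For the critical $O(N)$ model with $N=2\cos\pi\epsilon$, the thermal exponent, the cubic exponent and the central charge are

$$
y_T=\frac{4\epsilon}{1+\epsilon},\qquad y_c=-\frac{\epsilon(4+3\epsilon)}{2(1+\epsilon)},\qquad c=1-\frac{6\epsilon^2}{1+\epsilon}. \tag{5}
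$$

For the critical Potts model with $q=4\cos^2\pi e$, the subleading thermal exponent is $-4e/(1-e)$ and $c=1-6e^2/(1-e)$.

**(b) Gradient formula** [11]. For the coupling $\gamma$ of a unit-normalized, nearly marginal operator, $\partial c/\partial\gamma=-6\pi^2\,d\gamma/dl$. On a Gaussian line $d\ln X=2\pi\,d\gamma$. Writing $c=1+\delta\,c_1(X)$, Eq. (2) gives

$$
c_1'(X)=\frac{3\,b(X)}{2X^2}. \tag{6}
$$

**(c) Bethe ansatz** [12]. Consider the Gross-Neveu model with $N>4$ and mass gap $m$. Couple a field $h$ to a $U(1)$ charge under which the fermions have unit charge. The charge density $n$ and the energy density ${\cal E}$ follow from

$$
\chi(\theta)-\int_{-B}^BK(\theta-\theta')\chi(\theta')\,d\theta'=m\cosh\theta,\qquad n=\int_{-B}^B\frac{\chi\,d\theta}{2\pi},\qquad {\cal E}=m\int_{-B}^B\frac{\chi\cosh\theta\,d\theta}{2\pi}, \tag{7}
$$

with $h=d{\cal E}/dn$. The Fourier transform of the kernel is

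$$
\tilde K(\omega)=\frac{e^{-\pi|\omega|}-e^{-\pi\Upsilon|\omega|}}{1+e^{-\pi|\omega|}},\qquad \Upsilon=1-\frac2{N-2}. \tag{8}
$$

**(d) Clusters and level lines.** The face-cubic model has an axis $a_i=1,\dots,N$ and a sign $s_i$ on each site. Its bond weight is $1+\delta_{a_ia_j}(p+p's_is_j)$. Expanding the product over bonds and summing over the spins gives

$$
{\cal Z}\propto\sum_\Omega\ \sum_{\Gamma\subset\Omega,\ \Gamma\ {\rm even}}p^{|\Omega|-|\Gamma|}\,p'^{|\Gamma|}\,N^{k(\Omega)}, \tag{9}
$$

where $k(\Omega)$ is the number of clusters of the bond set $\Omega$.

At $N=2$ these are the current clusters of the Ashkin-Teller model. In the scaling limit they are described by a free field with $\langle\varphi(r)\varphi(0)\rangle=-\ln r$, whose level lines carry a jump $\pi$. Set

$$
L=\pi\sqrt{2/X}\ \ge\pi. \tag{10}
$$

The outer boundaries of the clusters are the level loops across which $\varphi$ jumps from $jL$ outside to $jL\pm\pi$ inside, with $j$ an integer. This description was formulated for the whole line in Ref. [13], and a proof is announced in Ref. [14]. It builds on the theory of contour loops of Gaussian surfaces [15].

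## III. The expansion around $N=2$

### A. The reduced flow

We work at the usual level of rigor of exact calculations in two-dimensional critical phenomena. Besides (a)-(d), we use two hypotheses.

**H1.** The RG equations are smooth in $N$ near 2, and universality holds. The continuation in $N$ adds no relevant or marginal cubic-invariant field to those known at $N=2$.

**H2.** Equations (7) and (8) remain valid for $N<2$, that is, for $\Upsilon>1$.

H1 is the standard premise of an expansion in $N$. The continuation in H2 was used by Saleur and Wehefritz-Kaufmann for orthosymplectic models [16]. It is needed only for $v_0>0$, and we test it in Sec. III E.

Away from the $O(2)$ and Potts points, all directions transverse to the line have nonzero eigenvalues. By the implicit function theorem, their fixed-point equations have a unique solution of size $O(\delta)$ for each $X$. The remaining equation is the vanishing of the right-hand side of (2).

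The function $b$ is independent of the scheme, because a change $X\to X+\delta f(X)$ affects (2) only at order $\delta^2$. It can thus be computed in any representative of the branch, and for either sign of $\delta$. We call it $b_+$ on the positive branch and $b_-$ on the negative one.

### B. Positive anisotropy

At $N=2$ the Gross-Neveu model is the massless Thirring model, which covers the positive branch. Bosonization gives its charge susceptibility as $\pi\,dn/dh=X$. For small $\delta$ this observable therefore measures the running $X$ at the length $1/h$. We compute it for $N\to2^-$, that is, $\Upsilon\to\infty$.

**Identities.** For any even kernel let $T=1-K$ on $[-B,B]$, $T^{-1}=1+{\cal R}$ and $\hat f=T^{-1}f$. Differentiating $T\hat f=f$ and integrating by parts gives

$$
\partial_B\hat f={\cal R}(\theta,B)\hat f(B)+{\cal R}(\theta,-B)\hat f(-B),\qquad
\partial_\theta\hat f=\widehat{f'}-{\cal R}(\theta,B)\hat f(B)+{\cal R}(\theta,-B)\hat f(-B).
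$$

The same steps apply to ${\cal R}$ itself. One obtains the standard relations

$$
\begin{aligned}
\frac{d}{dB}\hat f(B)&=\widehat{f'}(B)+2{\cal R}(B,-B)\hat f(-B),\\
\frac{d}{dB}{\cal R}(B,B)&=2{\cal R}(B,-B)^2,\\
\frac{d}{dB}\int_{-B}^B f_1\hat f_2\,d\theta&=\hat f_1(B)\hat f_2(B)+\hat f_1(-B)\hat f_2(-B).
\end{aligned} \tag{11}
$$

Let $Z$, $C$ and $S$ be the values at $\theta=B$ of $T^{-1}1$, $T^{-1}\cosh\theta$ and $T^{-1}\sinh\theta$. The last relation gives $dn/dB=mZC/\pi$ and $d{\cal E}/dB=m^2C^2/\pi$. The first then gives $dh/dB=mS/Z$. Hence

$$
h=\frac{mC}{Z},\qquad \pi\frac{dn}{dh}=\frac{Z^2C}{S}. \tag{12}
$$

We also need a Wiener-Hopf fact. For an even positive kernel of total mass $\mu<1$, the bounded solution of the equation on the half line $t>0$ with unit source satisfies

$$
Y(0)=(1-\mu)^{-1/2}. \tag{13}
$$

Indeed, $Y'$ solves the equation with source $Y(0)K(t)$. Integrating this against $Y$ gives $Y(\infty)-Y(0)=Y(0)[Y(0)-1]$, and $Y(\infty)=1/(1-\mu)$.

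**The limit.** We take $\Upsilon\to\infty$ with $w=B/\pi\Upsilon$ fixed. Split $K=K_0-K_\Upsilon$ according to the two terms of (8). Each is the convolution of $1/(2\pi\cosh\theta)$ with a normalized Lorentzian, of width $\pi/2$ and $\pi(\Upsilon-\frac12)$ respectively. Both are therefore positive, with mass $1/2$.

On $[-B,B]$ the sup norm of the operator $K$ is at most $\frac12+\frac1\pi\arctan w+o(1)<1$. So $T^{-1}$ is bounded uniformly in $\Upsilon$, and it suffices to solve the equations up to a uniformly small remainder.

In the variable $s=\theta/\pi\Upsilon$, the kernel $K_0$ tends to half a delta function, and $K_\Upsilon$ tends to half a Lorentzian of unit width. Away from the edges we then have $T^{-1}1\to2z(s)$, where

$$
z(s)+\frac1\pi\int_{-w}^{w}\frac{z(s')\,ds'}{1+(s-s')^2}=1. \tag{14}
$$

This is Love's equation, which also appears in the Gaudin-Yang gas [17].

At a distance $O(1)$ from an edge, $K_\Upsilon T^{-1}1$ is constant and equal to $1-z(w)$. The edge layer does not change this value, since $K_\Upsilon=O(1/\Upsilon)$ pointwise and the layer decays away from the edge. We are left with a half-line equation with kernel $K_0$ and source $z(w)$. By (13), $Z\to\sqrt2\,z(w)$.

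For the source $e^{\theta-B}$ the solution is concentrated at the right edge, and $K_\Upsilon$ is negligible for the same reason. Thus $e^{-B}(C+S)$ tends to a positive constant and $e^{-B}(C-S)\to0$. It follows that $C/S\to1$ and $B=\ln(h/m)+O(1)$. At fixed $w>0$ the ratio $m/h$ is exponentially small in $1/|\delta|$, so the gap plays no role.

Equation (12) now gives $X=2z(w)^2$. Since $l=-\ln h$ and $\Upsilon\simeq-2/\delta$, we also have $dw/dl=\delta/2\pi$. Write the inverse of the operator in (14) as $1-R$. Equation (11) gives $d\ln z(w)/dw=-2R(w,-w)$, and we arrive at

$$
\boxed{\;X=2z(w)^2,\qquad b_+=-\frac1{2\pi}\frac{dX}{dw}=\frac2\pi\,X\,R(w,-w).\;} \tag{15}
$$

**Positivity.** Following Yang and Yang [18], we write the integral over $[-w,w]$ as an integral over the real line minus one over the complement. Inverting the operator on the real line by Fourier transform gives

$$
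\begin{aligned}
z(s)&=\tfrac12+\int_{|s'|>w}G(s-s')z(s')\,ds',\\
R(s,t)&=G(s-t)+\int_{|s'|>w}G(s-s')R(s',t)\,ds',
\end{aligned} \tag{16}
$$

with $\tilde G(\omega)=1/(1+e^{|\omega|})$. The kernel $G$ is a rescaled $K_0$, so it is positive with mass $1/2$. The iterated series converge and have positive terms. Hence $z\ge1/2$ and

$$
b_+\ge\frac2\pi\,X\,G(2w)>0\qquad\text{for all }w\ge0. \tag{17}
$$

At $w=0$ we have $z=1$ and $X=2$. For $w\to\infty$ the two half lines in (16) decouple, and (13) gives $z(w)\to1/\sqrt2$, that is, $X\to1$. So $w$ parametrizes the whole positive branch monotonically.

### C. Negative anisotropy

By (9), changing $N$ from 2 to $2+\delta$ multiplies the weights by $e^{\delta k/2}$ to first order. Clusters of lattice size only shift the bare couplings.

Let ${\cal N}[\varphi]$ count the level loops across which $\varphi$ jumps from $0$ outside to $\pm\pi$ inside. This functional does not depend on $X$. By (d) and Poisson summation, the number of large clusters is

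$$
k=\sum_{j\in\mathbb Z}{\cal N}[\varphi-jL]=\frac1L\sum_{n\in\mathbb Z}\int da\;e^{2\pi ina/L}\,{\cal N}[\varphi-a]. \tag{18}
$$

Under a constant shift of $\varphi$, the $n$-th term transforms as $e^{2\pi in\varphi/L}$, an operator of dimension $n^2X$. For $1/2<X<2$, the terms $n=\pm1$ shift the critical temperature and those with $|n|\ge2$ are irrelevant.

The term $n=0$ is $1/L$ times a shift-invariant functional that is *the same at every point of the line*. This has two consequences.

First, $c_1$ is proportional to the finite-size term of $\langle k\rangle$ on an infinite cylinder. Only $n=0$ contributes to it, because the zero mode of $\varphi$ is uniformly distributed. Hence $c_1\propto1/L\propto X^{1/2}$. The constant is fixed at $X=2$ by (5): since $\delta\simeq-\pi^2\epsilon^2$, we have $c=1+6\delta/\pi^2+O(|\delta|^{3/2})$. Using (6) we obtain

$$
\boxed{\;c_1=\frac6{\pi^2}\Big(\frac X2\Big)^{1/2},\qquad b_-=\frac4{\pi^2}\Big(\frac X2\Big)^{3/2}.\;} \tag{19}
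$$

Second, integrating out the loops in a shell $dl$ generates the marginal term $(\nabla\varphi)^2$ with a coefficient proportional to $\delta\,dl/L$. Thus $d\ln X/dl\propto\delta X^{1/2}$, which gives the power in $b_-$ without using (6).

### D. The endpoints

Near the $O(2)$ point all three marginal couplings must be kept. By H1, the leading effect of $\delta$ in (3) is a constant term,

$$
\frac{dJ_1}{dl}=J_2J_3+a_1\delta\quad\text{and cyclic permutations}. \tag{20}
$$

We fix the $a_i$ from (5) alone. At a fixed point the stability matrix has zero diagonal and off-diagonal entries $J_1,J_2,J_3$. For the $O(N)$ point with $\delta=-\pi^2\epsilon^2$, two of its eigenvalues are $4\epsilon$ and $-2\epsilon$. The trace vanishes, so the third is $-2\epsilon$.

The trace of the square and the determinant then give $\sum J_i^2=12\epsilon^2$ and $J_1J_2J_3=8\epsilon^3$. The arithmetic and geometric means of the $J_i^2$ coincide, so $J_i^2=4\epsilon^2$ for all $i$. Up to changing the signs of two couplings, which leaves (3) invariant, $J_i=2\epsilon$. Therefore

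$$
a_1=a_2=a_3=4/\pi^2. \tag{21}
$$

Near the Potts point, Eq. (20) holds with $J_2=J_3$ and a common constant $a'$, because the $2N$-state Potts model $J_1=J_2$ is an invariant subspace. Its critical point has $2J=-4e$ and $\delta=-2\pi^2e^2$ to leading order. Hence

$$
a'=2/\pi^2. \tag{22}
$$

### E. Checks

Equation (15) contains no adjustable constant, and Eq. (19) uses one number from (5). They pass the following tests.

**(i) Ising point.** For large $w$ the two half lines in (16) are coupled by the tail $G(s)\simeq1/4\pi s^2$. By (13) each half line contributes a factor $\sqrt2$, so $R(w,-w)\simeq2G(2w)=1/8\pi w^2$. Then $X-1\simeq1/2\pi w$ and $b_+\simeq(X-1)^2$, in agreement with (4).

**(ii) $O(2)$ point.** At $w=0$ we have $R=1/\pi$, so $b_+(2)=4/\pi^2$. Equation (19) gives the same value for $b_-(2)$. Both agree with (21), which was obtained from $y_T$ and $y_c$. For H2 this is a test at the strongest coupling on the branch.

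**(iii) Central charge on the positive branch.** By (6) and (15), $dc_1/dw=-(12/\pi)R(w,-w)^2$. By (11), $dR(w,w)/dw=-2R(w,-w)^2$. Since $c_1=6/\pi^2$ at $w=0$, we find

$$
c_1=\frac6\pi R(w,w). \tag{23}
$$

For $w\to\infty$, Kac's formula [19] gives

$$
R(w,w)\to\int\frac{d\omega}{2\pi}\ln(1+e^{-|\omega|})=\frac\pi{12}.
$$

Thus $c_1\to1/2$, as required by $c=N/2$ for $N$ Ising models. This sum rule involves $b_+$ on the entire branch.

**(iv) Potts point.** Equation (19) gives $c_1(1/2)=3/\pi^2$, which is the value that follows from (a) with $q=2N$. It also gives $b_-(1/2)=1/2\pi^2$. This equals $a'/4$, as required by (22) and $J_1=2-4X$.

## IV. Analysis of the flow

### A. Absence of the cubic fixed point

We now show that *for sufficiently small $\delta>0$, the decoupled Ising point is the only fixed point in a neighborhood of the two branches.* There are four regions to examine.

*Interior of the branches.* On compact segments that avoid the endpoints, $b_\pm$ is bounded below by (17) and (19). So (2) has no zero for small $\delta\ne0$. This includes the point $X=1$ of the negative branch, which is the cubic fixed point of the $N=2$ model in higher dimensions.

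*Ising point.* The reduced $\beta$-function vanishes identically at $\delta=0$, and by (4) it starts as $-\delta g^2$ for every $\delta$. It therefore equals $-\delta g^2f(g,\delta)$, with $f$ continuous and $f(0,0)=1$. Its only nearby zero is $g=0$.

*$O(2)$ point.* Choose coordinates in which the three $N=2$ lines are exactly the axes. The $N=2$ flow vanishes on the axes, so it is a combination of $P_1=J_2J_3$, $P_2=J_3J_1$ and $P_3=J_1J_2$. Including all higher orders,

$$
\frac{dJ_i}{dl}=P_i+\sum_jO(J)\,P_j+\delta\Big[\frac4{\pi^2}+O(J)+O(\delta)\Big].
$$

At a zero with small $J$ and small $\delta>0$, all three $P_i$ would be negative. This is impossible, because $P_1P_2P_3=(J_1J_2J_3)^2\ge0$.

*Potts point.* The same argument applies with $a'$ in place of $4/\pi^2$.

For $\delta<0$ the flow is reversed and leads to the $O(N)$ point, as found numerically in Ref. [8].

### B. Critical exponents and crossover

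Let $X_0$ be the dimension of the energy that a given Hamiltonian has at $N=2$. We take $\delta\to0^+$ at fixed bare couplings.

For $v_0>0$ the flow ends at the Ising point, so $\eta=1/4$ and $\nu=1$. The effective exponent at correlation length $\xi$ is

$$
\frac1{\nu_{\rm eff}}=2-2z(w)^2,\qquad w=w_0+\frac\delta{2\pi}\ln\xi, \tag{24}
$$

where $2z(w_0)^2=X_0$. It decreases monotonically to $\nu_{\rm eff}=1$. At large $w$ one has $1-1/\nu_{\rm eff}\simeq1/(\delta\ln\xi)$, which is the known logarithmic correction [5]. Equation (24) extends that result to arbitrary $X_0$.

For $v_0<0$, Eqs. (2) and (19) integrate to

$$
\sqrt{2/X(l)}=\sqrt{2/X_0}+\frac{\delta\,l}{\pi^2}. \tag{25}
$$

The flow reaches the Potts region, where $dJ_1/dl=J_2^2+a'\delta$ and $dJ_2/dl=J_1J_2+a'\delta$. It enters with $J_1<0$ and $J_2\simeq-a'\delta/J_1>0$. Then $J_1$ increases through zero, $J_2$ stays positive, and $J_1-J_2$ decays at the rate $J_2$.

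The trajectory therefore joins the runaway flow of the Potts model with $q>4$, and the transition is of first order. This last stage lasts a time $o(1/\delta)$. The correlation length at the transition is thus

$$
\ln\xi=\frac{\pi^2}{N-2}\Big(2-\sqrt{2/X_0}\Big)+o\Big(\frac1{N-2}\Big). \tag{26}
$$

For weak anisotropy, $X_0\to2$, this becomes $\pi^2/(N-2)$. The transition is much weaker than that of the $2N$-state Potts model, for which $\ln\xi\propto(N-2)^{-1/2}$ [9].

### C. Comparison with the fixed-dimension expansion

References [2,3] use the zero-momentum couplings

$$
u=\frac{24\pi\,\bar u}{N+8},\qquad v=\frac{8\pi\bar v}{3}.
$$

They are defined by the connected four-point susceptibilities $\chi_{1122}=-\chi^2\xi^2u/3$ and $\chi_{1111}=-\chi^2\xi^2(u+v)$. In this subsection $\chi$ is the magnetic susceptibility and $\xi$ is the second-moment correlation length.

We relate them to $g$ for arbitrary $N$. To first order in $g$, a single component feels only a shift of its mass, so $u+v$ keeps its Ising value. The mixed function factorizes into two Ising correlators, each with one insertion of the energy:

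$$
\chi_{1122}=-2\pi g\Big(\frac{\partial\chi}{\partial M}\Big)^2=-2\pi g\,\frac{49}{16}\,\frac{\chi^2}{M^2}.
$$

We used $\chi\propto M^{-7/4}$. The Ising constants $\rho=1/(M\xi)=1.000402$ and $g_I^*=1.7543637$ are known [20]. In terms of them,

$$
\bar u=\frac{49\rho^2(N+8)}{64}\,g+O(g^2),\qquad \bar v=g_I^*-\frac{9\bar u}{N+8}+O(\bar u^2). \tag{27}
$$

Together with (4), this gives the exact flow along the marginal direction:

$$
-\xi\frac{\partial\bar u}{\partial\xi}=\frac{64}{49\rho^2}\,\frac{N-2}{N+8}\,\bar u^2+O(\bar u^3). \tag{28}
$$

The resummed series instead have a small negative linear term at the Ising point, independent of $N$ [2,3]. Adding such a term to (28) produces a spurious zero at $\bar u^*\propto(N+8)/(N-2)$. The published fixed points follow this law:

| $N$ | $\bar u^*$, four loops | $\bar u^*\frac{N-2}{N+8}$ | $\bar u^*$, five loops | $\bar u^*\frac{N-2}{N+8}$ |
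|---|---|---|---|---|
| 3 | 0.83(12) | 0.075 | 0.54(6) | 0.05 |
| 4 | 0.54(10) | 0.09 | 0.32(5) | 0.05 |
| 8 | 0.24(8) | 0.09 | 0.14(4) | 0.05 |

This agreement is evidence that those zeros are spurious, though it does not prove it.

Finally, we consider the $N=2$ line. Reference [2] conjectured that $X=2/(1+x)$, with $x=(2/\pi)\arctan(\bar v^*/\bar u^*)$, and Ref. [3] compared this relation with the five-loop series. Near the Ising point it gives $X-1\simeq(1-x)/2$. Equations (4) and (27) give instead

$$
X-1=\frac{16\pi g_I^*}{245\rho^2}\,(1-x)+O\big((1-x)^2\big)=0.3596\,(1-x)+\dots \tag{29}
$$

The conjecture is therefore false.

It also fails at the $O(2)$ end, by an argument similar to Balog's for the isotropic model [21]. The flow (3) conserves $J_1^2-J_2^2$, which equals $\nu^{-2}$ on a trajectory leaving the line. Higher orders change it only by a finite factor. When the couplings have grown to order one, $J_1-J_2$ is thus $O(\nu^{-2})$. There the correlation length is short, and $\bar v$ is a smooth function of the couplings that vanishes at $J_1=J_2$. Hence $x=O(\nu^{-2})$, whereas the conjecture requires $x\simeq1/2\nu$.

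## V. Conclusions

We have determined how the line of fixed points of the two-dimensional $XY$ model with cubic anisotropy is lifted when $N$ moves away from 2. To first order in $N-2$ the $\beta$-function is given, at all couplings, by Eq. (15) for $v_0>0$ and by Eq. (19) for $v_0<0$. These expressions reproduce independent exact data at the Ising, $O(2)$ and Potts points, and they satisfy the sum rules for the central charge.

No cubic fixed point emerges from the line. For $N$ slightly above 2, positive anisotropy gives Ising exponents, approached through the crossover (24). Negative anisotropy gives a first-order transition with the correlation length (26). For $N=2$, the exact slope (29) rules out the relation between $\nu$ and the renormalized couplings proposed in Ref. [2].

The derivation rests on H1 and, for $v_0>0$, on H2. It gives no estimate of how far in $N$ the expansion can be trusted, so it does not by itself settle the case $N=3$. A cubic fixed point at $N=3$ could not be continued down to the $N=2$ line. It would have to be created at some intermediate $N$, and to disappear or merge with the Ising point as $N\to\infty$. We know of no evidence for this apart from the resummed zeros, whose dependence on $N$ is explained by Eq. (28).
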